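# Stein operators for arbitrary products of independent random variables, and their minimal order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaunt, Mijoule and Swan constructed Stein operators for products of independent random variables whose own operators have at most two homogeneous components. We remove this restriction, with no assumption on densities or moments. We bound the order and the number of components of the resulting operator, and show that both bounds are optimal. We then determine the exact minimal order for every product of independent normal variables, with arbitrary means and variances, allowing gamma and generic beta factors as well. The case of two normal factors proves a conjecture of Gaunt, Mijoule and Swan.

## 1. Introduction

Write $Mf(x)=xf(x)$, $Df=f'$ and $\theta=MD$. A *Stein operator* for a real random variable $X$ is here a nonzero operator $A=\sum c_{ab}M^aD^b$, with finitely many real coefficients, such that $\mathbb E\,Af(X)=0$ for all $f\in C_c^\infty(\mathbb R)$. Its *order* is the largest $b$ that occurs. Its *width* is the difference between the largest and smallest values of $a-b$ that occur.

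Fix an integer $p\ge1$. We say that $A$ has *type* $(r,w)$ if its order is at most $r$ and all occurring values of $a-b$ lie in a progression $\{k_0,k_0+p,\dots,k_0+wp\}$. For $p=1$ this just means order at most $r$ and width at most $w$.

### Known results

The main theorem of Gaunt, Mijoule and Swan [1, Propositions 2.4 and 2.12] treats operators of type $(r,1)$. If independent variables have operators $L_i(\theta)-M^pK_i(\theta)$, then their product has the operator $\prod L_i(\theta)-M^p\prod K_i(\theta)$. Different values of $p$ are first reduced to a common one. This class excludes the non-centred normal law.

The sequel [2] treats two i.i.d. factors with an operator $M-Q(\theta)-P(\theta)D$, and notes that the result cannot be iterated. For two independent non-centred normals it gives an operator of order 4, or of order 3 in the i.i.d. case. It conjectures that order 2 is impossible [2, §3.1]. The lower bounds in [2] and [3] are computer checks for operators with linear coefficients, at particular parameter values. For $n$ centred normals and $g$ gamma or beta factors, Gaunt [4] found an operator of order $n+2g$ and expected this order to be necessary for general parameters.

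There is a parallel theory for products of sequences satisfying linear recurrences with polynomial coefficients. It applies to moments when they exist, although a moment recurrence does not by itself give a Stein operator. In that theory the bound $W$ below is classical, and Kauers [5, Theorem 8] bounded the degrees of the coefficients.

The best degree bound I know is due to Gaillard [6, Theorem 5], who also treats more than two factors. For two recurrences of orders $w_1,w_2$ and degrees $r_1,r_2$, put $W=w_1w_2$ and $R=r_1w_2+r_2w_1$. In the generic case his result gives, for each $w\ge W$, a recurrence for the product of order $w$ and degree at most
$$R+\frac{R(W-1)}{w-W+1}.$$
He records that experiments suggest the smaller bound $(w_1w_2-w_1-w_2+2)R$ at $w=W$.

### New results

Given integers $r_j\ge0$ and $w_j,n_j\ge1$ for $1\le j\le m$, put
$$W=\prod_{j}\binom{n_j+w_j-1}{n_j},\qquad R=W\sum_j\frac{n_jr_j}{w_j}.$$
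Let $\mathcal B$ be the set of arrays $\beta=(\beta_{ja})_{1\le j\le m,\ 0\le a<w_j}$ of nonnegative integers with $\sum_a\beta_{ja}=n_j$ for each $j$. Thus $|\mathcal B|=W$. Put
$$N_{jh}=\#\{\beta\in\mathcal B:\beta_{j0}\ge h\},\qquad 
\kappa=\sum_jr_j\sum_{h=1}^{n_j}N_{jh}\,(W-w_j+1-N_{jh}).$$
By symmetry, $\beta_{j0}$ has average $n_j/w_j$ over $\mathcal B$. Hence
$$R=\sum_{\beta\in\mathcal B}\sum_jr_j\beta_{j0}=\sum_jr_j\sum_{h=1}^{n_j}N_{jh}.\tag{1}$$

**Theorem 1.** *Let $X_1,\dots,X_m$ be any real random variables such that $X_j$ has a Stein operator of type $(r_j,w_j)$. Let $Z$ be a product of independent factors, consisting of $n_j$ copies of $X_j$ for each $j$. Then for every $w\ge W$, $Z$ has a Stein operator of type $(r,w)$ with*
$$r=R+\Big\lfloor\frac{\kappa}{w-W+1}\Big\rfloor.\tag{2}$$
*In particular, $Z$ has a Stein operator of order at most $R$, and one of width at most $pW$.*

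The operator is obtained from the given ones by solving a finite linear system. If all $w_j=1$, then $W=1$ and $\kappa=0$, and the construction reduces to that of [1].

For $m=2$ and $n_1=n_2=1$ we have $\kappa=R(w_1-1)(w_2-1)$. So at $w=W$, (2) equals $(w_1w_2-w_1-w_2+2)R$. The proof also applies to sequences (Corollary 6), and therefore establishes the experimental bound above for recurrences.

**Theorem 2.** *Let $p=1$. For every choice of the integers $r_j,w_j,n_j$, there are variables $X_j$ as in Theorem 1 for which every Stein operator of $Z$ has order at least $R$ and width at least $W$.*

**Theorem 3.** *Let $Z$ be a product of independent factors: $n\ge1$ nondegenerate normal variables, and $g\ge0$ further variables, each either gamma with shape $\gamma_l$ or $\mathrm{Beta}(a_l,b_l)$. Assume that no $a_l+b_l$ is congruent modulo $\mathbb Z$ to $0$, to any $a_i$, or to any $\gamma_i$.*

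*Let $n_1,\dots,n_m$ be the multiplicities of the distinct nonzero values of $|\mathbb EX|/\sqrt{\operatorname{Var}X}$ among the normal factors. Put*
$$W=\varepsilon\prod_{j=1}^m(n_j+1),$$
*where $\varepsilon=2$ if some normal factor is centred and $\varepsilon=1$ otherwise. Then the minimal order of a Stein operator for $Z$ is exactly*
$$W\Big(\frac n2+g\Big),$$
*and the minimal width is exactly $W$.*

The congruence condition is vacuous when there are no beta factors. Some special cases follow.

| Factors | Minimal order |
|---|---|
| two non-centred normals with equal absolute mean-to-deviation ratios | $3$ |
| two normals with different ratios | $4$ |
| $n$ i.i.d. non-centred normals | $n(n+1)/2$ |
| $n$ normals with distinct nonzero ratios | $n2^{n-1}$ |
| $n$ centred normals and $g$ gamma or beta factors as above | $n+2g$ |

The first two rows prove the conjecture of [2], and the last confirms the expectation of [4]. I do not claim that $\kappa$ is optimal, and I do not study whether the operators characterise the law.

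## 2. Stein operators as difference operators

We use the standard Mellin correspondence between differential and difference operators (see, for example, [7]). For a distribution $\varphi$ on $\mathbb R^\times=\mathbb R\setminus\{0\}$, define
$$(s\varphi)(f)=\varphi(\theta f),\qquad(\sigma\varphi)(f)=\varphi(M^pf).$$
Then $\sigma$ is invertible and $\sigma P(s)=P(s+p)\sigma$. Throughout, $\chi\in C_c^\infty(\mathbb R)$ equals $1$ near $0$.

**Lemma 4.** *Let $\mu$ be the law of $X$ restricted to $\mathbb R^\times$. Then $X$ has a Stein operator of type $(r,w)$ if and only if*
$$\sum_{k=0}^wP_k(s)\sigma^k\mu=0\tag{3}$$
*for some polynomials $P_k$ of degree at most $r$, not all zero. One may take $P_0\neq0$. If $p=1$ and $X$ has all moments, then (3) implies $\sum_kP_k(s)\,\mathbb EX^{s+k}=0$ for all integers $s\ge1$.*

*Proof.* Equation (3) says that $\mathbb E\,Bf(X)=0$ for all $f\in C_c^\infty(\mathbb R^\times)$, where $B=\sum M^{pk}P_k(\theta)$.

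On $\mathbb R^\times$ we have $M^aD^b=M^{a-b}\theta(\theta-1)\cdots(\theta-b+1)$. So if $A$ is a Stein operator of type $(r,w)$, we may take $B=AM^{-k_0}$. Multiplying (3) on the left by a negative power of $\sigma$, if necessary, makes $P_0\ne0$.

Conversely, assume (3). For $f\in C_c^\infty(\mathbb R)$ put $f_T(x)=xf(x)(1-\chi(Tx))$. For each $l$, the functions $\theta^lf_T$ are uniformly bounded and supported in a fixed compact set. They converge everywhere to $\theta^lMf$ as $T\to\infty$. Hence $BM$ is a Stein operator, and it has type $(r,w)$.

For the last assertion, apply $B$ to $x^s\chi(x/T)(1-\chi(Tx))$ and use dominated convergence. ∎

## 3. Proof of Theorem 1

We first show that every Stein operator can be put in the two-term form of [1] if matrix coefficients are allowed. We then multiply these matrix identities and eliminate the auxiliary components.

### 3.1. A convolution algebra

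Let $\mathcal E$ be the space of finite sums $\sum s^i\nu_i$, where the $\nu_i$ are finite signed measures on $\mathbb R^\times$. Let $\mathcal E_p\subset\mathcal E$ consist of the elements having such a representation with $\int|x|^p\,d|\nu_i|<\infty$ for all $i$.

Write $*$ for multiplicative convolution of measures. For $\varphi=\sum s^i\nu_i$ and $\psi=\sum s^l\nu'_l$, put
$$\varphi*\psi=\sum s^{i+l}(\nu_i*\nu'_l).$$
Since $\theta$ commutes with dilations,
$$(\varphi*\psi)(f)=\sum_l\int\varphi\big((\theta^lf)(\,\cdot\,y)\big)\,d\nu'_l(y).$$
So the product does not depend on the representation of $\varphi$, nor, by symmetry, on that of $\psi$. Thus $\mathcal E$ is a commutative $\mathbb R[s]$-algebra, and $\mathcal E_p$ is a subalgebra. From $x^p(\nu*\nu')=(x^p\nu)*(x^p\nu')$ we get
$$\sigma\mathcal E_p\subset\mathcal E,\qquad \sigma(\varphi*\psi)=\sigma\varphi*\sigma\psi\quad(\varphi,\psi\in\mathcal E_p).\tag{4}$$

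### 3.2. Linearisation

Fix $j$ and suppress it from the notation, so that in this subsection $w=w_j$. Take (3) with $P_0\ne0$, and put
$$\tilde P_k(s)=P_k(s-pk),\qquad
v_a=\sum_{k\ge a}\sigma^{k-a}\tilde P_k\mu=-\sum_{k<a}\sigma^{k-a}\tilde P_k\mu .$$
The two sums agree by (3). We have
$$v_0=v_{w+1}=0,\qquad v_a-\sigma v_{a+1}=\tilde P_a\mu\quad(0\le a\le w).\tag{5}$$

*Each $v_a$ belongs to $\mathcal E_p$.* To see this, evaluate $v_a(\chi f)$ by the first sum and $v_a((1-\chi)f)$ by the second. The first involves only nonnegative powers of $x^p$, and the second only negative powers. Leibniz's rule gives
$$v_a(f)=\sum_l\int c_l\,\theta^lf\,d\mu,$$
where each function $(1+|x|^p)c_l(x)$ is bounded. This is why no moments are needed.

Put $u=(u_0,\dots,u_{w-1})^T=(\mu,v_1,\dots,v_{w-1})^T$ and $v=(v_1,\dots,v_w)^T$. Then (5) reads
$$v=K(s)u,\qquad\sigma v=L(s)u,$$
where the polynomial matrices $K,L$ are defined by
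$$Ku=(u_1,\dots,u_{w-1},\tilde P_wu_0)^T,$$
$$Lu=(-\tilde P_0u_0,\ u_1-\tilde P_1u_0,\ \dots,\ u_{w-1}-\tilde P_{w-1}u_0)^T.$$
Note that $\det K=\pm\tilde P_w$ and $\det L=-\tilde P_0$.

### 3.3. Multiplication

Restore the index $j$. Let $\mathbf u$ be the column of monomials $\prod_{j,a}u_{ja}^{\beta_{ja}}$, $\beta\in\mathcal B$, computed in $\mathcal E$. Let $\mathbf e$ be the row vector selecting the entry $\prod_ju_{j0}^{n_j}$. By independence, $\mathbf e\mathbf u$ is the law of $Z$ restricted to $\mathbb R^\times$.

The substitutions $u_j\mapsto K_ju_j$ and $u_j\mapsto L_ju_j$ act on the column of monomials by $W\times W$ polynomial matrices $\mathbf K$ and $\mathbf L$. The matrix $\mathbf L(s)$ is invertible whenever all $L_j(s)$ are, and likewise for $\mathbf K$. Applying (4) to the monomials in the entries of the vectors $v_j$ gives
$$(\mathbf L-\sigma\mathbf K)\mathbf u=0.\tag{6}$$
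For $W=1$ this is the product formula of [1].

### 3.4. Elimination

**Proposition 5.** *Let $P_{jk}$, $0\le k\le w_j$, be real polynomials of degree at most $r_j$, with $P_{j0}\ne0$. Let $w\ge W$ and define $r$ by (2). There are polynomial row vectors $y_0,\dots,y_{w-1}$ and polynomials $Q_0,\dots,Q_w$ of degree at most $r$, with the $Q_k$ not all zero, such that*
$$\Big(\sum_{k=0}^{w-1}y_k(s)\sigma^k\Big)(\mathbf L-\sigma\mathbf K)=\Big(\sum_{k=0}^wQ_k(s)\sigma^k\Big)\mathbf e.\tag{7}$$

The degree bound $r$ applies only to the $Q_k$. Theorem 1 follows from (6), (7) and Lemma 4.

We use the following consequence of Forney's theorem on minimal bases [8].

> If the Plücker coordinates of a $q$-dimensional subspace of $\mathbb R(s)^N$ are proportional to polynomials of degree at most $\delta$, then the subspace has a polynomial basis whose degrees sum to at most $\delta$. In particular, it contains a nonzero polynomial vector of degree at most $\delta/q$.

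*Proof of Proposition 5.* Put $F=\mathbb R(s)$. Let $\ell_{j,0},\dots,\ell_{j,w_j-1}$ be the standard basis of $F^{w_j}$. When $P_{jw_j}\neq0$, continue this sequence by
$$\sum_{k=0}^{w_j}P_{jk}(s+pi)\,\ell_{j,i+k}=0\qquad(i\ge0).\tag{8}$$
Put
$$\ell_k=\bigotimes_j\ell_{j,k}^{\,n_j}\in\bigotimes_j\operatorname{Sym}^{n_j}F^{w_j}.$$
Let $\Lambda$ be the $(w+1)\times W$ matrix with rows $\ell_0,\dots,\ell_w$, written in the monomial basis indexed by $\mathcal B$.

Until Step 4 we assume:

1. $\deg P_{j0}=\deg P_{jw_j}=r_j$ for all $j$.
2. The polynomials $P_{j0}(s+pi)$ and $P_{jw_j}(s+pi)$, over all $j$ and all $i\in\mathbb Z$, are squarefree and pairwise coprime.
3. $\Lambda$ has rank $W$.

These are countably many nonempty Zariski-open conditions on the coefficients, so they hold on a dense set. To see that condition 3 is nonempty, take constant $P_{jk}$ whose characteristic roots are all distinct primes. After a change of basis, $\Lambda$ is then a Vandermonde matrix with $W$ distinct nodes.

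**Step 1: poles and zeros of the maximal minors of $\Lambda$.** Put $\tau_j=w-w_j+1$ and
$$S_j(t)=\sum_{h=1}^{n_j}\min(t,N_{jh}).$$
This is the sum of the $t$ largest of the numbers $\beta_{j0}$, $\beta\in\mathcal B$, or of all of them if $t\ge W$.

By condition 1, the entries of $\Lambda$ are bounded at infinity. Their poles lie among the roots of $P_{jw_j}(s+pi)$ with $0\le i<\tau_j$. For $\xi\in\mathbb C$, put $\pi=s-\xi$ and let $O\subset\mathbb C(s)$ be the local ring at $\xi$. A change of $O$-basis in $O^{w_j}$ multiplies all maximal minors by a unit of $O$.

Suppose that $\xi$ is a root of $P_{jw_j}(s+pi)$. By condition 2, all $\ell_{j',k}$ with $j'\ne j$ are regular at $\xi$. So are the $\ell_{j,k}$ with $k<i+w_j$, and so is $\pi\ell_{j,i+w_j}$. By (8), every later $\ell_{j,k}$ lies in $O^{w_j}+O\ell_{j,i+w_j}$. For a suitable $O$-basis $e_0,\dots,e_{w_j-1}$, this module lies in the $O$-span of $\pi^{-1}e_0,e_1,\dots,e_{w_j-1}$.

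In that basis only the last $\tau_j-i$ rows of $\Lambda$ can have poles, and in column $\beta$ the pole order is at most $\beta_{j0}$. Hence every maximal minor has a pole of order at most $S_j(\tau_j-i)$ at $\xi$.

Suppose next that $\xi$ is a root of $P_{j0}(s+pi)$, with $0\le i<\tau_j$. Now all the vectors are regular at $\xi$. The vectors $e_a=\ell_{j,i+a}$, $0\le a<w_j$, form an $O$-basis, because the earlier steps of (8) are invertible over $O$. By (8), every $\ell_{j,k}$ with $k>i$ lies in the $O$-span of $\pi e_0,e_1,\dots,e_{w_j-1}$.

So outside the first $i+1$ rows, column $\beta$ is divisible by $\pi^{\beta_{j0}}$. Hence every maximal minor vanishes at $\xi$ to order at least $S_j(W)-S_j(i+1)$.

**Step 2: a relation of small degree.** By Step 1, multiplying the maximal minors by the common factor
$$\prod_j\prod_{i=0}^{\tau_j-1}\frac{P_{jw_j}(s+pi)^{S_j(\tau_j-i)}}{P_{j0}(s+pi)^{S_j(W)-S_j(i+1)}}$$
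gives polynomials of degree at most
$$\delta=\sum_jr_j\sum_{t=1}^{\tau_j}\big(2S_j(t)-S_j(W)\big).$$

At least $w_j-1$ arrays have $\beta_{j0}=0$, so $N_{jh}\le W-w_j+1\le\tau_j$. For $N\le\tau$,
$$\sum_{t=1}^\tau\big(2\min(t,N)-N\big)=N(\tau+1-N).$$
Together with (1), this gives
$$\delta=\sum_jr_j\sum_hN_{jh}(w-w_j+2-N_{jh})=R(w-W+1)+\kappa.$$

The left kernel of $\Lambda$ has dimension $w-W+1$. Its Plücker coordinates are, up to sign, the complementary maximal minors of $\Lambda$. Forney's theorem therefore gives polynomials $Q_k$ of degree at most $r$, not all zero, with
$$\sum_{k=0}^wQ_k\ell_k=0.\tag{9}$$

**Step 3: from (9) to (7).** Let $\mathbf T$ be the $wW\times(w+1)W$ block matrix whose block row $k$, for $0\le k<w$, has $\mathbf L(s+pk)$ in position $k$ and $-\mathbf K(s+pk+p)$ in position $k+1$. With $y=(y_0,\dots,y_{w-1})$, equation (7) is
$$y\mathbf T=(Q_0\mathbf e,\dots,Q_w\mathbf e).\tag{10}$$

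We describe the right kernel of $\mathbf T$. Choose any vectors $u_j^{(0)}\in F^{w_j}$ and define $u_j^{(k)}$ by
$$K_j(s+pk+p)\,u_j^{(k+1)}=L_j(s+pk)\,u_j^{(k)}.$$
The associated columns of monomials $(\mathbf u^{(0)},\dots,\mathbf u^{(w)})$ form a vector in $\ker\mathbf T$. Such vectors span the kernel, because a kernel vector is determined by its first block and columns of monomials span $F^W$.

Let $x_{j,k}$ be the zeroth entry of $u_j^{(k)}$, and put $v_j^{(k)}=K_j(s+pk)u_j^{(k)}$. The definitions of $K_j$ and $L_j$ give
$$v_{j,a}^{(k)}-v_{j,a+1}^{(k+1)}=\tilde P_{ja}(s+pk)\,x_{j,k}\qquad(0\le a\le w_j),$$
where $v^{(k)}_{j,0}=v^{(k)}_{j,w_j+1}=0$. Taking $k=i+a$ and summing over $a$ shows that $(x_{j,k})_k$ satisfies (8). Thus $x_{j,k}$ is the image of $\ell_{j,k}$ under a linear functional independent of $k$. By (9),
$$\sum_kQ_k\,\mathbf e\mathbf u^{(k)}=\sum_kQ_k\prod_jx_{j,k}^{n_j}=0.$$
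The right side of (10) therefore annihilates $\ker\mathbf T$, and (10) has a solution $y$ over $F$.

Deleting the last or the first block column of $\mathbf T$ leaves square matrices with determinants
$$\prod_{k<w}\det\mathbf L(s+pk)\qquad\text{and}\qquad\pm\prod_{k<w}\det\mathbf K(s+pk+p).$$
These are coprime by condition 2. By Cramer's rule each of them clears the denominators of $y$, so $y$ is polynomial. Cramer's rule also gives the uniform bound $\deg y\le r+wW\sum_jn_jr_j$.

**Step 4: arbitrary coefficients.** Approximate the given $P_{jk}$ by polynomials satisfying conditions 1–3. Normalise the corresponding solutions so that the coefficient vector of $y$ has norm one. The degrees are bounded, so a subsequence converges to a solution of (10) with $y\ne0$ and $\deg Q_k\le r$.

Since all $P_{j0}\neq0$, we have $\det\mathbf L\ne0$, so $\mathbf T$ has independent rows. Hence the limiting $Q_k$ are not all zero. ∎

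The algebra of §§3.2–3.3 applies equally to sequences, with $p=1$, $\sigma$ the shift, and termwise multiplication. This gives the following result.

**Corollary 6.** *Let $P_{jk}$, $w$ and $r$ be as in Proposition 5. There is a nonzero operator $\sum_{k=0}^wQ_k(s)\sigma^k$, with $\deg Q_k\le r$, that annihilates $\prod_jx_j^{n_j}$ for all sequences $x_j$ satisfying $\sum_kP_{jk}(s)x_j(s+k)=0$.*

## 4. Proof of Theorem 2

**The laws.** Choose distinct primes $a_{jk}$, for $1\le j\le m$ and $0\le k<w_j$. Put $q_j(x)=\prod_{k\ge1}(x+a_{jk})$. Let $Y_j$ be $a_{j0}$ times a product of $r_j$ independent standard exponential variables, and let $\nu_j$ be its law. Then
$$\mathbb EY_j^s=a_{j0}^s(s!)^{r_j},\qquad \big(\sigma-a_{j0}(s+1)^{r_j}\big)\nu_j=0.$$
The second identity follows from (4) and the identity $\sigma\nu=(s+1)\nu$ for the exponential law.

For positive weights $t=(t_{jk})$, let the law of $X_j$ be proportional to
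$$t_{j0}\,\frac{\nu_j}{q_j}+\sum_{k\ge1}t_{jk}\,\delta_{-a_{jk}}.$$
Each summand is annihilated by $(\sigma-a_{j0}(s+1)^{r_j})\,q_j(\sigma)$. By Lemma 4, $X_j$ has a Stein operator of type $(r_j,w_j)$.

Put $h_j(s)=\mathbb E[Y_j^s/q_j(Y_j)]$. For $x>0$,
$$x^{1-w_j}\Big(1-x^{-1}\sum_{k\ge1}a_{jk}\Big)\le \frac1{q_j(x)}\le x^{1-w_j}.$$
If $r_j\geq1$, this gives $h_j(s)\sim\mathbb EY_j^{s+1-w_j}$ as $s\to\infty$. Hence $h_j(s+1)/h_j(s)\sim a_{j0}s^{r_j}$, which is also clear when $r_j=0$.

For $\beta\in\mathcal B$ put
$$y_\beta(s)=\prod_j\Big(h_j(s)^{\beta_{j0}}\prod_{k\ge1}(-a_{jk})^{s\beta_{jk}}\Big).$$
Then
$$\frac{y_\beta(s+1)}{y_\beta(s)}\sim c_\beta s^{d_\beta},\qquad d_\beta=\sum_jr_j\beta_{j0}.$$
The numbers $|c_\beta|$ are nonzero and distinct, by unique factorisation. By (1), $\sum_\beta d_\beta=R$.

Order $\mathcal B$ lexicographically by $(d_\beta,|c_\beta|)$. If $\beta'<\beta$, then $y_{\beta'}/y_\beta$ decays at least exponentially. We identify sequences that agree for large $s$. The $y_\beta$ then span a space $U$ of dimension $W$. The moment sequence of $Z$ is proportional to
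$$y^{(t)}=\sum_\beta m_\beta t^\beta y_\beta,\tag{11}$$
where the $m_\beta>0$ are products of multinomial coefficients.

**A Newton polygon bound.** Say that $B\in\mathbb R(s)[\sigma]$ *nearly kills* $y_\beta$ if $By_\beta=O(s^{-N}|y_\beta|)$ for every $N$. We claim that if a nonzero operator $B=\sum_{k=0}^wQ_k\sigma^k$ with polynomial coefficients nearly kills $y_\beta$ for all $\beta$ in a set $S$, then
$$w\ge|S|,\qquad\max_k\deg Q_k\ge\sum_{\beta\in S}d_\beta.\tag{12}$$

For $d\ge0$, let $I_d$ be the set of $k$ maximising $\deg Q_k+kd$. Let $k_d^-$ and $k_d^+$ be its least and greatest elements. If $\beta\in S$ and $d_\beta=d$, the leading term of $By_\beta/y_\beta$ must vanish. So $c_\beta$ is a nonzero root of $\sum_{k\in I_d}\operatorname{lc}(Q_k)x^k$, where $\operatorname{lc}$ denotes the leading coefficient. Hence
$$k_d^+-k_d^-\ge\#\{\beta\in S:d_\beta=d\},\qquad \deg Q_{k_d^-}-\deg Q_{k_d^+}=d\,(k_d^+-k_d^-).$$
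For $0\le d<d'$, maximality gives $k_d^+\le k_{d'}^-$ and $\deg Q_{k_d^+}\ge\deg Q_{k_{d'}^-}$. Summing over the distinct values $d_\beta$ proves (12).

**Choice of the weights.** For $0\ne y\in U$, let $B_y\in\mathbb R(s)[\sigma]$ be its monic annihilator of least degree in $\sigma$, and call this degree $k$. By Euclidean division, every annihilator of $y$ is a left multiple of $B_y$. By minimality the constant coefficient of $B_y$ is nonzero, so $U_y=\ker B_y$ has dimension $k$.

By Corollary 6, a single nonzero operator of degree at most $W$ in $\sigma$ kills all the sequences (11). These span $U$, so the kernel of that operator is exactly $U$. It follows that $U_y\subset U$.

Let $S_y\subset\mathcal B$ be the set of leading indices of the nonzero elements of $U_y$. Then $|S_y|=k$, and $B_y$ nearly kills $y_\beta$ for each $\beta\in S_y$. If $S_y=S_{y'}$, then $B_y-B_{y'}$ has degree less than $k$ in $\sigma$ and nearly kills $k$ of the $y_\beta$. Clearing denominators and applying (12) gives $B_y=B_{y'}$.

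Thus only finitely many subspaces $U_y$ occur. By (11), any nonzero linear functional on $U$, evaluated at $y^{(t)}$, is a nonzero polynomial in $t$. We can therefore choose positive $t$ so that $y^{(t)}$ lies in none of the proper subspaces among the $U_y$. Then $U_{y^{(t)}}=U$.

By Lemma 4, any Stein operator for this $Z$ gives a recurrence for $y^{(t)}$. That recurrence kills all of $U$. Applying (12) with $S=\mathcal B$ shows that the width is at least $W$ and the order is at least $R$. ∎

## 5. Proof of Theorem 3

Take $p=1$. Multiplying $Z$ by a nonzero constant changes neither the possible orders nor the possible widths. So we may assume that the gamma factors have rate 1, and that the normal factors consist of $z\ge0$ copies of $N(0,1)$ and $n_j$ copies of $N(\lambda_j,1)$ for $1\le j\le m$. Here the $\lambda_j>0$ are distinct.

Put $z_j=1$ for $j\ge1$. If $z\ge1$, treat the product of the centred factors as one further variable, with index $j=0$ and
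$$n_0=1,\qquad\lambda_0=0,\qquad z_0=z.$$
Then $\sum_jn_jz_j=n$ and $W=\prod_j(n_j+1)$.

### 5.1. The upper bounds

The $j$th variable has the Stein operator $(\theta+1)^{z_j}+\lambda_jM-M^2$, of type $(z_j,2)$. For $j\ge1$ this is the classical normal operator applied to $xf(x)$. For $j=0$ it is the product normal operator in [1, §3.1].

The gamma and beta factors have the operators $\theta+\gamma_l-M$ and $\theta+a_l-M(\theta+a_l+b_l)$, of type $(1,1)$. Theorem 1 now gives an operator of order at most $W(n/2+g)$, and one of width at most $W$.

### 5.2. Irreducibility of the moment system

The moments $x_j(s)$ of the $j$th variable satisfy, for integers $s\ge1$,
$$\begin{pmatrix}x_j(s)\\x_j(s+1)\end{pmatrix}=C_j(s)\begin{pmatrix}x_j(s-1)\\x_j(s)\end{pmatrix},\qquad C_j(s)=\begin{pmatrix}0&1\\s^{z_j}&\lambda_j\end{pmatrix}.$$
Let $C(s)$ be the induced map on the $W$-dimensional space $V=\bigotimes_j\operatorname{Sym}^{n_j}\mathbb R^2$, where symmetric powers are realised as symmetric tensors. Since $\det\operatorname{Sym}^{n_j}C_j=(\det C_j)^{n_j(n_j+1)/2}$, we have
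$$\det C(s)=\pm s^{nW/2}.\tag{13}$$

**Lemma 7.** *If a nonzero subspace $\mathcal N(s)\subset V\otimes\mathbb R(s)$ satisfies $C(s)\mathcal N(s)=\mathcal N(s+1)$, then it is the whole space.*

*Proof.* We first show that $\mathcal N$ is constant, by comparing its behaviour at $s=\infty$ and at $s=0$.

Let $k=\dim\mathcal N$. Let $v(s)\in(\bigwedge^kV)[s]$ generate $\bigwedge^k\mathcal N$ and have coprime entries. Embed $\bigwedge^kV$ naturally in a tensor product of copies of $\mathbb R^2$, with $kn_j$ slots of type $j$. For a slot $i$, write $C_i$ and $z_i$ for the data of its type. Then $\sum_iz_i=kn$.

With $\mathcal C=\bigotimes_iC_i$, we have $\mathcal C(s)v(s)=c(s)v(s+1)$ for some rational function $c(s)$. This function is a polynomial, because $v(s+1)$ has coprime entries. It has no nonzero complex root, because $\mathcal C(s)$ is invertible and $v(s)\neq0$ for $s\ne0$. Thus
$$\mathcal C(s)v(s)=c\,s^d\,v(s+1)\tag{14}$$
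for a real constant $c\ne0$ and an integer $d\ge0$.

Give a standard basis tensor the *weight* $h=\sum z_i$, summed over the slots containing the second basis vector. Write $v=\sum_hv_h$ according to weight.

**At infinity.** Put $G(s)=\bigotimes_i\operatorname{diag}(1,s^{z_i/2})$. As $s\to+\infty$,
$$u(s):=G(s)^{-1}v(s)=\sum_hs^{-h/2}v_h(s)=s^\alpha\big(u_\infty+o(1)\big),$$
where $\alpha=\max_h(\deg v_h-h/2)$ and $u_\infty$ is a nonzero real tensor. Every weight occurring in $u_\infty$ is congruent to $2\alpha$ modulo 2.

Let $J=\begin{pmatrix}0&1\\1&0\end{pmatrix}$ and $\mathcal J=\bigotimes_iJ$. A computation in each slot gives
$$G(s+1)^{-1}\mathcal C(s)G(s)=s^{kn/2}\big(\mathcal J+o(1)\big).$$
Since $\mathcal J^2=I$, (14) implies
$$2d=kn,\qquad\mathcal Ju_\infty=cu_\infty,\qquad c=\pm1.$$

Put $\Omega_i=\operatorname{diag}(1,(-1)^{z_i})J$ and $\Omega=\bigotimes_i\Omega_i$. Then
$$C_i^T\Omega_iC_i=(-s)^{z_i}\Omega_i.$$
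For odd $z_i$, this holds because $\Omega_i$ is the alternating form and $\det C_i=-s^{z_i}$. For even $z_i$, the slot has $\lambda=0$ and the identity is immediate.

By (14), the polynomial $\phi=v^T\Omega v$ therefore satisfies $\phi(s)=\phi(s+1)$. So it is constant.

On the other hand, $G^T\Omega G=s^d\Omega$. Also $\Omega u_\infty=\pm u_\infty$, because $\mathcal Ju_\infty=\pm u_\infty$ and the weights in $u_\infty$ all have the same parity. Hence
$$\phi(s)\sim\pm\|u_\infty\|^2s^{d+2\alpha}.$$
This forces $\alpha=-d/2$. Therefore
$$\deg v_h\le\frac{h-d}{2}\qquad\text{whenever }v_h\ne0.\tag{15}$$

**At zero.** We have $C_i(s)=C_i(1)\operatorname{diag}(s^{z_i},1)$, so
$$\mathcal C(s)v(s)=\mathcal C(1)\sum_hs^{2d-h}v_h(s).$$
By (14), $s^d$ divides each $s^{2d-h}v_h$. If $v_h\ne0$, combining this with (15) gives
$$\max(0,h-d)\le\deg v_h\le\frac{h-d}2.$$
Hence $h=d$ and $\deg v_h=0$. So $v$ is constant, and $\mathcal N=\mathcal N_0\otimes\mathbb R(s)$ for a subspace $\mathcal N_0\subset V$ invariant under every $C(s)$.

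**Constant invariant subspaces.** Let $\mathfrak a\subset\bigoplus_j\mathfrak{gl}_2(\mathbb R)$ be the Lie algebra of elements whose action on $V$ preserves $\mathcal N_0$. It contains all tuples of scalar matrices. It is stable under conjugation by $(\Gamma_j)_j$ and by its inverse, where $\Gamma_j=C_j(1)$.

Write $E_{ab}$ for the matrix units. Differentiating $C(1)^{-1}C(s)$ at $s=1$ shows that $(z_jE_{11})_j\in\mathfrak a$. We compute
$$E_{11}+\Gamma_jE_{11}\Gamma_j^{-1}=I-\lambda_jE_{21},\qquad E_{11}+\Gamma_j^{-1}E_{11}\Gamma_j=I-\lambda_jE_{12}.$$
Since $z_j\lambda_j=\lambda_j$, the algebra $\mathfrak a$ contains $(\lambda_jE_{12})_j$ and $(\lambda_jE_{21})_j$. It also contains their bracket $(\lambda_j^2(E_{11}-E_{22}))_j$. Repeated bracketing with this element gives
$$(\lambda_j^{2l+1}E_{12})_j,\ (\lambda_j^{2l+1}E_{21})_j\in\mathfrak a\qquad(l\ge0).$$

The numbers $\lambda_j^2$, $j\ge1$, are distinct and nonzero. By Vandermonde's determinant, $\mathfrak a$ therefore contains $\bigoplus_{j\ge1}\mathfrak{sl}_2(\mathbb R)$. This algebra acts absolutely irreducibly on $V'=\bigotimes_{j\ge1}\operatorname{Sym}^{n_j}\mathbb R^2$. If $z=0$, we conclude that $\mathcal N_0=V$.

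If $z\ge1$, it follows that $\mathcal N_0=\mathcal N'\otimes V'$ for a nonzero subspace $\mathcal N'\subset\mathbb R^2$. This subspace is invariant under $C_0(s)=E_{12}+s^zE_{21}$ for all $s>0$. So it is invariant under $E_{12}$ and $E_{21}$, and equals $\mathbb R^2$. ∎

### 5.3. The lower bounds

Let $S$ be the product of the gamma and beta factors. Then
$$\rho(s):=\frac{\mathbb ES^{s+1}}{\mathbb ES^s}=\prod_l(s+\gamma_l)\prod_l\frac{s+a_l}{s+a_l+b_l}.$$
Put $H(s)=\rho(s)C(s)$ and
$$Y(s)=\mathbb ES^s\,\bigotimes_j\begin{pmatrix}x_j(s-1)\\x_j(s)\end{pmatrix}^{\otimes n_j}\in V.$$
For integers $s\ge1$ we have $Y(s+1)=H(s)Y(s)$, and $Y(s)\ne0$ because $Y(1)\neq0$. Moreover $\mathbb EZ^s=\eta_0Y(s)$ for a nonzero constant covector $\eta_0$.

On covectors with rational entries define $(\Phi\eta)(s)=\eta(s+1)H(s)$, and put $\eta_k=\Phi^k\eta_0$. Then $\mathbb EZ^{s+k}=\eta_k(s)Y(s)$.

The annihilator $\mathcal N$ of a $\Phi$-stable $\mathbb R(s)$-subspace satisfies $C(s)\mathcal N(s)=\mathcal N(s+1)$. By Lemma 7, the only $\Phi$-stable subspaces are zero and the whole space. This has two consequences.

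* The covectors $\eta_0,\dots,\eta_{W-1}$ are linearly independent over $\mathbb R(s)$. Otherwise the first dependence among them would give a nonzero proper stable subspace.
* If $\eta(s)Y(s)=0$ for all large integers $s$, then $\eta=0$. Indeed, such covectors form a stable subspace, which is proper because $Y(s)\ne0$.

Now suppose that $Z$ has a Stein operator of order $r$ and width $w$. By Lemma 4 and the second consequence,
$$\sum_{k=0}^wQ_k(s)\eta_k(s)=0,\qquad Q_w\ne0,\quad\deg Q_k\le r.$$
The first consequence gives $w\ge W$, which is the lower bound on the width.

For the order, apply $\Phi^i$ to get
$$\sum_{k=0}^wQ_k(s+i)\,\eta_{i+k}(s)=0\qquad(i\ge0).\tag{16}$$
Let $\mathbf m_i$ be the vector of all $W\times W$ minors of the matrix with rows $\eta_i,\dots,\eta_{i+w-1}$. By (16) and multilinearity,
$$Q_w(s+i)\,\mathbf m_{i+1}=T_i(s)\,\mathbf m_i,$$
where $T_i$ is a matrix of polynomials of degree at most $r$.

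Define the *height* $\operatorname{ht}$ of a nonzero rational function as the larger of the degrees of its numerator and denominator in lowest terms. Height is subadditive under multiplication, and invariant under inversion and shifts. The determinant $\Delta_i=\det(\eta_i,\dots,\eta_{i+W-1})$ is an entry of $\mathbf m_i$. Iterating the last display gives
$$\operatorname{ht}\Delta_i\le ir+O(1)\qquad(i\to\infty).\tag{17}$$

On the other hand, $\Delta_0\ne0$, and by (13),
$$\Delta_i(s)=\pm\,\Delta_0(s+i)\prod_{l=0}^{i-1}(s+l)^{nW/2}\rho(s+l)^W.$$
The congruence condition ensures that there is no cancellation within the product over $l$. Its numerator has degree $iW(n/2+g)$. Hence
$$\operatorname{ht}\Delta_i\ge iW\Big(\frac n2+g\Big)-\operatorname{ht}\Delta_0.$$
Comparing with (17) and letting $i\to\infty$ gives $r\ge W(n/2+g)$. Together with §5.1, this proves Theorem 3. ∎
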